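\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ahat}{\widehat{\alpha}}
\newcommand{\rhat}{\widehat{\rho}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:main}}
\newtheorem*{MainB}{Proposition~\ref{prop:containment}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Asymptotic resurgence of facet ideals of matroids]{A short proof of the contraction formula for the asymptotic resurgence of facet ideals of matroids}
\author{Claude}
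\date{Autonomous unpublished manuscript}

\begin{abstract}
DiPasquale, Fouli, and Kumar expressed the asymptotic resurgence of the facet ideal of a matroid as the largest ratio of rank to Waldschmidt constant among its contractions. Their proof rests on the theory of asymptotic resurgence via integral closures and Newton polyhedra. We give a self-contained proof, about a page long, which uses neither. Its one combinatorial step is a two-case induction proving the classical base packing theorem. The same argument computes the resurgence and gives an exact criterion for a symbolic power to lie in an ordinary power.

We also shorten the applications of the formula to matroids with a paving dual and to perfect matroid designs. The second argument proves an upper bound for Stanley-Reisner ideals of matroids that was conjectured by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

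Let $I$ be a nonzero proper homogeneous ideal of a polynomial ring $S$ over a field $\KK$. The \textit{Containment Problem} asks for which positive integers $s$ and $r$ the symbolic power $I^{(s)}$ lies in the ordinary power $I^r$. Two numbers summarize the answer: the \textit{resurgence} of Bocci-Harbourne~\cite{BH10} and the \textit{asymptotic resurgence} of Guardo-Harbourne-Van Tuyl~\cite{GHV13},
\[
\rho(I):=\sup\left\{\frac{s}{r}~:~I^{(s)}\not\subseteq I^r\right\}
\quad\text{and}\quad
\rhat(I):=\sup\left\{\frac{s}{r}~:~I^{(st)}\not\subseteq I^{rt}\text{ for all }t\gg0\right\}.
\]
Clearly $\rhat(I)\le\rho(I)$. Write $\alpha(I)$ for the least degree of a nonzero form in $I$, and $\ahat(I):=\lim_{s\to\infty}\alpha(I^{(s)})/s$ for the \textit{Waldschmidt constant}. A comparison of degrees gives the \textit{GHV lower bound} $\alpha(I)/\ahat(I)\le\rhat(I)$ of~\cite{GHV13}.

This paper concerns the \textit{facet ideal} $I(M)$ of a matroid $M$, whose generators are the squarefree monomials supported on bases. Motivated by the matroid configurations of~\cite{GHMN17}, DiPasquale-Fouli-Kumar~\cite[Theorem~3.9]{DFK} showed that $\rhat(I(M))$ is the largest of the GHV lower bounds of the contractions $M/U$. This formula underlies the other main results of~\cite{DFK} and its sequel~\cite{DFKgraphic}. Our purpose is to give it a simpler proof.

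\begin{MainA}
For every matroid $M$ of positive rank with ground set $E$,
\[
\rhat(I(M))=\rho(I(M))=\max_{U\subseteq E,\ \rk_M(U)<\rk(M)}\left\{\frac{\rk(M)-\rk_M(U)}{\ahat(I(M/U))}\right\}.
\]
The maximum is unchanged if $U$ is required to be independent, or to be a flat.
\end{MainA}

We know of two earlier routes to the formula. Both depend on the theorem of DiPasquale-Francisco-Mermin-Schweig~\cite{DFMS19} that asymptotic resurgence can be computed from the integral closures $\overline{I^r}$, and hence from the facets of the Newton polyhedron. The proof in~\cite{DFK} starts from a recursion derived from that theorem~\cite[Corollary~2.24]{DFMS19}, refines it to single-element contractions, and inducts on the rank. The second route, sketched in~\cite[Remark~3.10]{DFK}, combines the valuative formula~\cite[Corollary~2.16]{DFMS19} with the inequalities defining the matroid polytope. The equality $\rhat(I(M))=\rho(I(M))$ is obtained separately in~\cite[Section~8]{DFK}, from the normality of $I(M)$~\cite{Vil08}.

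The second route is the closest to ours, since the same inequalities occur. However, these inequalities describe $I(M)^r$ itself, and a short induction shows this directly (Lemma~\ref{lem:packing}). That induction replaces the results of~\cite{DFMS19}, the description of the matroid polytope, and normality. It reduces each individual containment to a comparison of degrees.

\begin{MainB}
Let $M$ be a matroid of positive rank and let $s,r\ge1$. Then $I(M)^{(s)}\subseteq I(M)^r$ if and only if $\alpha(I(M/U)^{(s)})\ge r\rk(M/U)$ for every nonspanning set $U$.
\end{MainB}

Theorem~\ref{thm:main} then follows from the definition of the Waldschmidt constant.

Lemma~\ref{lem:packing} is not new. It is the base packing theorem of Edmonds~\cite{Edm65} and Edmonds-Fulkerson~\cite{EF65}, stated with multiplicities. In commutative algebra it corresponds to Herzog-Vladoiu's decomposition of polymatroidal ideals into powers of primes~\cite{HV14}. We prove it in full, using the dichotomy between tight and slack inequalities from Halmos and Vaughan's proof of Hall's marriage theorem~\cite{HV50}. The limit argument for the lower bound is that of~\cite{BH10,GHV13}. Our contribution is the observation that the formula needs nothing more.

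Section~\ref{sec:background} fixes notation, and Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:GHV} we shorten two applications from~\cite{DFK}, to matroids with a paving dual (Theorem~\ref{thm:paving}) and to perfect matroid designs (Corollary~\ref{cor:PMD}). On the way to the latter we prove~\cite[Conjecture~8.4]{DFK} (Theorem~\ref{thm:omega}). Section~\ref{sec:remarks} contains two closing remarks.

\section{Background}\label{sec:background}

This section recalls the textbook facts that we use. Our conventions are as follows.
\begin{itemize}
\item $E$ is a finite set and $S=\KK[x_e:e\in E]$.
\item For a vector $\ba=(a_e)_{e\in E}$ and $U\subseteq E$, the \textit{weight} of $U$ is $\ba(U):=\sum_{e\in U}a_e$.
\item For $\ba\in\ZZ_{\ge0}^E$, we set $x^{\ba}:=\prod_{e\in E}x_e^{a_e}$.
\item For $U\subseteq E$, we set $x^U:=\prod_{e\in U}x_e$ and $P_U:=\langle x_e:e\in U\rangle$.
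\end{itemize}

\subsection{Symbolic powers and the Waldschmidt constant}
Let $J$ be a nonzero proper squarefree monomial ideal. Then $J^{(s)}$ is the intersection of the ideals $P_C^s$ over the minimal primes $P_C$ of $J$, or equivalently over all $P_C\supseteq J$. The sequence $\alpha(J^{(s)})$ is subadditive and $\alpha(J^{(s)})\ge s$, so Fekete's lemma gives
\begin{equation}\label{eq:fekete}
\ahat(J)=\lim_{s\to\infty}\frac{\alpha(J^{(s)})}{s}=\inf_{s\ge1}\frac{\alpha(J^{(s)})}{s}\ge1.
\end{equation}

\subsection{Matroids and their facet ideals}
We follow the terminology of~\cite{Oxley}. Let $M$ be a matroid on $E$ with rank function $\rk_M$. A set is \textit{nonspanning} if it contains no basis. For $U\subseteq E$, the restriction $M|U$ is the matroid on $U$ with rank function $\rk_M$. The contraction $M/U$ is the matroid on $E\setminus U$ with rank function $W\mapsto\rk_M(U\cup W)-\rk_M(U)$. In particular,
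\[
\rk(M/U)=\rk(M)-\rk_M(U)=\min\{|B\setminus U|~:~B\text{ a basis of }M\}.
\]
The union of a basis of $M|U$ and a basis of $M/U$ is a basis of $M$.

The facet ideal of $M$ is $I(M):=\langle x^B:B\text{ a basis of }M\rangle$. It is a proper ideal when $M$ has positive rank. Since $I(M)\subseteq P_{E\setminus W}$ exactly when $W$ is nonspanning,
\begin{equation}\label{eq:symbolic}
x^{\ba}\in I(M)^{(s)}\iff \ba(E\setminus W)\ge s\ \text{ for every nonspanning set }W.
\end{equation}

\section{Asymptotic resurgence of facet ideals via base packing}\label{sec:main}

In this section we describe the monomials of $I(M)^r$ by inequalities (Lemma~\ref{lem:packing}), compare these with~\eqref{eq:symbolic} (Proposition~\ref{prop:containment}), and pass to the limit (Theorem~\ref{thm:main}).

\subsection{Ordinary powers}
A monomial $x^{\ba}$ lies in $I(M)^r$ when some $r$ bases together use each element $e$ at most $a_e$ times. The induction becomes easy once the bases may come from different matroids.

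\begin{Lemma}[\cite{Edm65,EF65}]\label{lem:packing}
Let $M_1,\ldots,M_r$ be matroids on $E$ and let $\ba\in\ZZ^E$. There are bases $B_i$ of $M_i$ such that each $e\in E$ lies in $B_i$ for at most $a_e$ indices $i$ if and only if
\begin{equation}\label{eq:packing}
\ba(E\setminus U)\ge\sum_{i=1}^r\rk(M_i/U)\quad\text{for every }U\subseteq E.
\end{equation}
\end{Lemma}

\begin{proof}
Given such bases, $\ba(E\setminus U)\ge\sum_i|B_i\setminus U|\ge\sum_i\rk(M_i/U)$. For the converse, we induct on $|E|+\sum_i\rk(M_i)$. If every $M_i$ has rank zero, the empty bases work, because $U=E\setminus\{e\}$ gives $a_e\ge0$. So we may assume that $\rk(M_1)>0$.

\textbf{Case 1:} Equality holds in~\eqref{eq:packing} for some set $T\ne\emptyset,E$. Subtracting this equality from the inequality for a set $U\subseteq T$ gives
\[
\ba(T\setminus U)\ge\sum_i\bigl(\rk_{M_i}(T)-\rk_{M_i}(U)\bigr),
\]
which is~\eqref{eq:packing} for the matroids $M_i|T$. The inequalities for the sets $U\supseteq T$ are~\eqref{eq:packing} for the matroids $M_i/T$. By induction, there are bases $B_i'$ of $M_i|T$ and $B_i''$ of $M_i/T$ which respect the bounds $a_e$ on $T$ and on $E\setminus T$, respectively. Take $B_i=B_i'\cup B_i''$.

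\textbf{Case 2:} The inequality~\eqref{eq:packing} is strict for every $U\ne\emptyset,E$. Choose a non-loop $e$ of $M_1$. Lower $a_e$ by one, and replace $M_1$ by $M_1/e$, keeping $e$ in the ground set as a loop. The left side of~\eqref{eq:packing} drops by at most one. The right side does not increase, since $\rk(M_1/U)$ becomes $\rk(M_1/(U\cup\{e\}))$. Hence~\eqref{eq:packing} still holds for $U\ne\emptyset,E$. For $U=\emptyset$ both sides drop by one, and for $U=E$ both sides are zero. Induction gives bases for the new data, and we add $e$ to the first of them.
\end{proof}

\subsection{Containments and the contraction formula}

\begin{Proposition}\label{prop:containment}
Let $M$ be a matroid of positive rank and let $s,r\ge1$. Then $I(M)^{(s)}\subseteq I(M)^r$ if and only if $\alpha(I(M/U)^{(s)})\ge r\rk(M/U)$ for every nonspanning set $U$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:packing} with every $M_i=M$, a monomial $x^{\ba}$ lies in $I(M)^r$ if and only if $\ba(E\setminus U)\ge r\rk(M/U)$ for all nonspanning $U$. So it suffices to show that, for each such $U$,
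\begin{equation}\label{eq:min}
\min\{\ba(E\setminus U)~:~x^{\ba}\in I(M)^{(s)}\}=\alpha(I(M/U)^{(s)}).
\end{equation}
The nonspanning sets of $M/U$ are the sets $W\setminus U$ with $W\supseteq U$ nonspanning in $M$. Thus the inequalities in~\eqref{eq:symbolic} with $W\supseteq U$ say precisely that $\prod_{e\notin U}x_e^{a_e}\in I(M/U)^{(s)}$. Each remaining inequality involves some $a_e$ with $e\in U$. These all hold once we set $a_e=s$ for every $e\in U$, which does not change $\ba(E\setminus U)$. This proves~\eqref{eq:min}.
\end{proof}

\begin{Theorem}\label{thm:main}
For every matroid $M$ of positive rank with ground set $E$,
\[
\rhat(I(M))=\rho(I(M))=\max_{U\subseteq E,\ \rk_M(U)<\rk(M)}\left\{\frac{\rk(M)-\rk_M(U)}{\ahat(I(M/U))}\right\}.
\]
The maximum is unchanged if $U$ is required to be independent, or to be a flat.
\end{Theorem}

\begin{proof}
Put $I=I(M)$ and let $R$ be the maximum. If $s/r\ge R$, then~\eqref{eq:fekete} gives
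\[
\alpha(I(M/U)^{(s)})\ge s\,\ahat(I(M/U))\ge r\rk(M/U)
\]
for every nonspanning $U$. So $I^{(s)}\subseteq I^r$ by Proposition~\ref{prop:containment}. If $s/r<R$ and $U$ attains the maximum, then
\[
\lim_{t\to\infty}\frac{\alpha(I(M/U)^{(st)})}{t}=s\,\ahat(I(M/U))<r\rk(M/U).
\]
So $I^{(st)}\not\subseteq I^{rt}$ for all $t\gg0$, by the same proposition. Therefore $R\le\rhat(I)\le\rho(I)\le R$.

Finally, replacing $U$ by its closure or by a maximal independent subset only removes or adds loops of $M/U$. This changes neither the rank nor the Waldschmidt constant.
\end{proof}

\section{Equality in the GHV lower bound}\label{sec:GHV}

We now revisit two classes of matroids for which DiPasquale-Fouli-Kumar showed that the maximum in Theorem~\ref{thm:main} is attained at $U=\emptyset$. Throughout, $M$ has rank $k\ge1$ and $|E|=n$. A \textit{cocircuit} of $M$ is a circuit of the dual $M^*$, or equivalently the complement of a maximal nonspanning set (a \textit{hyperplane}) of $M$.

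Call $\ba\in\QQ_{\ge0}^E$ \textit{feasible} for $M$ if $\ba(E\setminus W)\ge1$ for every nonspanning $W$. Clearing denominators, we see from~\eqref{eq:fekete} and~\eqref{eq:symbolic} that
\[
\ahat(I(M))=\inf\{\ba(E)~:~\ba\text{ is feasible for }M\};
\]
compare~\cite[Corollary~6.3]{CEHH17}.

\subsection{Matroids with a paving dual}
The dual $M^*$ is \textit{paving} if its circuits have at least $n-k$ elements, that is, if every nonspanning set of $M$ has at most $k$ elements. The next theorem is proved in~\cite[Section~5]{DFK} through the weak order and the asymptotic resurgence of uniform and almost-uniform matroids. We instead compare $M$ with $M/e$ directly.

\begin{Theorem}\label{thm:paving}
If $M^*$ is paving and $n\ge2k$, then $\rhat(I(M))=k/\ahat(I(M))$.
\end{Theorem}

\begin{proof}
Both hypotheses pass to $M/e$ for a non-loop $e$, and an independent set can be contracted one non-loop at a time. By Theorem~\ref{thm:main}, it therefore suffices to show that $\ahat(I(M))/k\le\ahat(I(M/e))/(k-1)$ when $k\ge2$.

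Let $\ba$ be feasible for $M/e$, and write its total weight as $(k-1)\mu$. Thus every nonspanning set of $M/e$ has weight at most $(k-1)\mu-1$. We must show that $\ahat(I(M))\le k\mu$. The constant vector with entries $1/(n-k)$ is feasible for $M$, so $\ahat(I(M))\le n/(n-k)\le2$. We may therefore assume that $k\mu<2$. Since $(k-1)\mu\ge1$, this forces $k\ge3$.

Extend $\ba$ by $a_e=\mu$, so that $\ba(E)=k\mu$, and let $W$ be nonspanning in $M$. If $e\in W$, then $W\setminus\{e\}$ is nonspanning in $M/e$, so $\ba(W)\le k\mu-1$. If $e\notin W$, then $W$ lies in a $k$-subset of $E\setminus\{e\}$. All $(k-2)$-subsets of that set are nonspanning in $M/e$, and averaging over them gives
\[
\ba(W)\le\frac{k}{k-2}\bigl((k-1)\mu-1\bigr)=k\mu-1-\frac{2-k\mu}{k-2}<k\mu-1.
\]
Hence $\ba$ is feasible for $M$, and $\ahat(I(M))\le k\mu$.
\end{proof}

\subsection{An upper bound and perfect matroid designs}
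For the second class we use a lower bound on the Waldschmidt constant which requires no symmetry.

\begin{Lemma}\label{lem:average}
If $M$ has no loops and its cocircuits have at most $c$ elements, then $\ahat(I(M))\ge n/c$.
\end{Lemma}

\begin{proof}
Let $\ba$ be feasible and put $w_e=a_e-\ba(E)/n$, so that $\bw(E)=0$. Since $\emptyset$ is a flat, we can choose $H$ maximal among the flats with $H\ne E$ and $\bw(H)\ge0$. Let $G_1,\ldots,G_m$ be the flats covering $H$. The sets $G_i\setminus H$ partition $E\setminus H$, so
\[
\sum_{i=1}^m\bw(G_i)=\bw(E)+(m-1)\bw(H)\ge0.
\]
Thus $\bw(G_i)\ge0$ for some $i$, and maximality forces $G_i=E$. Hence $H$ is a hyperplane, and the cocircuit $C=E\setminus H$ has $\bw(C)\le0$. It follows that $1\le\ba(C)\le|C|\,\ba(E)/n\le c\,\ba(E)/n$.
\end{proof}

The Stanley-Reisner ideal $I_{\Delta(M^*)}$ is generated by the monomials $x^C$ with $C$ a cocircuit of $M$. It is the intersection of the primes $P_B$ over the bases $B$ of $M$, so it is the Alexander dual of $I(M)$. Villarreal~\cite[Theorem~3.7]{Vil23} proved that a squarefree monomial ideal and its Alexander dual have the same asymptotic resurgence. We use this result only for the equality in the next theorem.

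\begin{Theorem}\label{thm:omega}
Let $c$ be the largest size of a cocircuit of $M$. Then
\[
\rhat(I_{\Delta(M^*)})=\rhat(I(M))\le c\max_{F\ne E\text{ a flat}}\frac{\rk(M/F)}{|E\setminus F|}\le\frac{c}{\ahat(I_{\Delta(M^*)})}.
\]
\end{Theorem}

\begin{proof}
Let $F\ne E$ be a flat. Then $M/F$ has no loops, and its cocircuits are cocircuits of $M$. So $\ahat(I(M/F))\ge|E\setminus F|/c$ by Lemma~\ref{lem:average}, and Theorem~\ref{thm:main} gives the first inequality. Every basis of $M$ has at least $j=\rk(M/F)$ elements outside $F$, so $x^{E\setminus F}\in I_{\Delta(M^*)}^{(j)}$. By~\eqref{eq:fekete}, $\ahat(I_{\Delta(M^*)})\le|E\setminus F|/j$, which gives the second inequality.
\end{proof}

Since $c$ is the largest degree of a minimal generator of $I_{\Delta(M^*)}$, the inequality between the outer terms is~\cite[Conjecture~8.4]{DFK}, stated for $M^*$.

A \textit{perfect matroid design} is a matroid in which flats of equal rank have equal size. We recover the value found in~\cite[Theorem~6.3]{DFK}, reusing the count of rank one flats from its proof.

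\begin{Corollary}\label{cor:PMD}
If $M$ is a perfect matroid design with $\ell$ loops and cocircuits of size $c$, then
\[
\rhat(I(M))=\frac{k}{\ahat(I(M))}=\frac{kc}{n-\ell}.
\]
\end{Corollary}

\begin{proof}
After deleting the loops we may assume that $\ell=0$. The constant vector with entries $1/c$ is feasible, so $\rhat(I(M))\ge k/\ahat(I(M))\ge kc/n$.

The closures of the elements of a basis are $k$ disjoint flats of rank one. Hence every rank one flat $F$ satisfies $k|F|\le n$, or equivalently $\rk(M/F)\le(k/n)|E\setminus F|$. As $M/F$ is again a perfect matroid design without loops, induction on the rank extends the last inequality to all flats. Theorem~\ref{thm:omega} now gives $\rhat(I(M))\le kc/n$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{Remark}
The proof of Theorem~\ref{thm:main} includes the boundary case $s/r=\rho(I(M))$. Thus $I(M)^{(s)}\subseteq I(M)^r$ whenever $s\ge r\rho(I(M))$, and the supremum defining $\rho(I(M))$ is never attained.
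\end{Remark}

\begin{Remark}
The identity~\eqref{eq:min} reflects the fact that symbolic powers of a squarefree monomial ideal commute with setting variables equal to one (see~\cite[Section~2]{DFMS19}). The step that needs a matroid is Lemma~\ref{lem:packing}, and Proposition~\ref{prop:containment} does not extend to all equigenerated squarefree monomial ideals. Indeed, it would force $\rhat=\rho$, whereas the ideal generated by the lines of the Fano plane has $\rhat=9/7$ and $\rho=3/2$~\cite[Section~3]{DFMS19}.
\end{Remark}

\end{document}
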